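\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\sO}{\mathsf{O}}

\begin{document}

\title{Rational bisections of elliptic $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the integral rational curves of degree 2 over the base of a very general elliptic $K3$ surface, in every curve class. All of these curves are shown to be immersed, so no multiplicities occur. Their generating series is a modular form of weight 12 and level 2, up to explicit elementary terms. The proof uses the Noether-Lefschetz theory of the 2-parameter family of quadratic base changes. The family has $h^{2,0}=2$ and degenerates along a normal crossing divisor, whose double points contribute the divisor sum of the Kronecker-Hurwitz class number relation. Genus 1 pencils without a section are treated as well.
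\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Rational curves}
The Yau-Zaslow formula \cite{YZ,Bea,BL,KMPS} gives a virtual count of the rational curves in any class on a complex $K3$ surface. If the surface is general and the class generates the Picard group, the virtual count is the actual number, by Chen's theorem that the curves are nodal \cite{Chen}. For other classes, two problems arise:
\begin{enumerate}
\item[(i)] Are the integral rational curves immersed?
\item[(ii)] How many of them are there?
\end{enumerate}
The virtual count does not answer (ii), since reducible and nonreduced curves contribute to it. Existence theorems are available \cite{BT,CGL}, but exact numbers are rare. One is Gathmann's count in twice the polarization of a double plane \cite{Ga}. See \cite{De} for a recent survey.

Let $K\to\PP^1$ be a very general elliptic $K3$ surface with section $\sO$ and fiber $F$. The classes $\sO+nF$ of \cite{BL} contain no integral curves for $n>0$. We solve (i) and (ii) for all the classes $2\sO+nF$.

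\subsection{Bisections}
A {\em rational bisection} of a genus 1 pencil is an integral curve $C$ of geometric genus 0 with $C\cdot F=2$. There are three 18-dimensional families of $K3$ surfaces with a genus 1 pencil and a divisor of fiber degree 2:
\begin{enumerate}
\item[(a)] elliptic $K3$ surfaces with a section,
\item[(b)] double covers of $\PP^1\times\PP^1$ branched along a $(4,4)$ curve,
\item[(c)] resolved double planes branched along a sextic with one node.
\end{enumerate}
The very general members have Picard lattices $U$, $U(2)$, and $\langle2\rangle\oplus\langle-2\rangle$.

\begin{Theorem}\label{t1}
On a very general surface of type {\em (a), (b),} or {\em (c)}, every rational bisection is immersed, and its normalization is unramified over the $24$ critical values of the pencil.
\end{Theorem}

\subsection{The count}
Let $\Delta=\sum\tau(n)q^n$ be the discriminant form, and let
$$a(n)=\frac{\sigma_{11}(n)-\tau(n)}{691}=0,\ 3,\ 256,\ 6075,\ \ldots\qquad(n=1,2,3,4,\ldots).$$
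Arithmetic functions are taken to vanish at nonintegers. The series
\begin{align*}
\Phi&=\frac18+\sum_{n\geq1}\Big(6\,a(n)+8184\,a(n/2)-6\,\tau(n)\Big)q^n\\
&=\frac18-6q+162q^2+24q^3+69834q^4+\ldots
\end{align*}
is a modular form of weight 12 for $\Gamma_0(2)$. Let $\theta=\sum_{k\geq1}q^{k^2}$.

\begin{Theorem}\label{t2}
The number $N_n$ of integral rational curves in $|2\sO+nF|$ on a very general elliptic $K3$ surface with a section is given by
$$\sum_{n\geq1}N_nq^n=\Phi-\frac18+18\,\theta-138\,\theta^2-12\sum_{j,k\geq1}\min(j,k)\,q^{jk}.$$
\end{Theorem}

The first nonzero values are:
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$n$&4&5&6&7\\
\hline
$N_n$&69804&394656&5283120&17269848\\
\hline
\end{tabular}
\end{center}
For example, if $A$ and $B$ are general binary forms of degrees 8 and 12, there are exactly 69804 binary quartics $x$ for which $x^3+Ax+B$ is divisible by the square of a quintic. The Yau-Zaslow number of the class $2\sO+4F$ is 176256.

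The same calculation gives the answer for the other two families.

\begin{Theorem}\label{t3}
On a very general surface of type {\em (b)}, the number of rational bisections of arithmetic genus $2n-3$ is $8a(n)-8a(n/2)$. On a very general surface of type {\em (c)}, the number of arithmetic genus $g$ is $a(g+3)/256$ for $g$ even.
\end{Theorem}

The two sequences begin with $24, 2048, 48576$ and $1, 276, 11178$. Case (a) is the hard one, because of the nonreduced divisors containing $2\sO$. We do not treat multisections of degree 3 or more, and we do not prove that the singularities of the bisections are nodes.

\subsection{Noether-Lefschetz theory}
A rational bisection becomes a section after a base change branched at two points of $\PP^1$. As the points move, the anti-invariant cohomology forms a variation of Hodge structure of type $(2,20,2)$ over a surface, and the bisections are isolated points of the Noether-Lefschetz locus. We count them by integrating the theta series of Kudla and Millson \cite{KM1,KM2}. Most of the work concerns the boundary, where the branch points collide with each other and with a nodal fiber.

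The determination of a Noether-Lefschetz series from modularity and a few geometric coefficients, including the resolution of nodal members after a double cover, is the method of Maulik and Pandharipande \cite{MP}. Greer \cite{Gr1,Gr2} introduced the count of rational curves in elliptic fibrations as jumps of Mordell-Weil rank. The closest work is \cite{GHS}, on the curves parameterizing rational bisections of a rational elliptic surface, where a divisor sum is conjectured to govern collisions of branch points. Sections in a 1-parameter family of quadratic twists are counted in \cite{AZ}. In both papers $h^{2,0}=1$.

Boundary terms of Noether-Lefschetz series go back to \cite{HZ}. They have been studied for 1-parameter degenerations \cite{Gar2} and for orthogonal Shimura varieties \cite{EGT}. The question for $h^{2,0}>1$ is raised in \cite[Section 5]{GT}. We compute the terms directly for our family.

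\subsection{Outline}
The family of base changes is constructed in Section \ref{s1}. Theorem \ref{t1} is proven in Section \ref{s2}. The periods near the boundary are calculated in Section \ref{s3} and used in Section \ref{s4} to evaluate the theta integral. Theorems \ref{t2} and \ref{t3} are deduced in Section \ref{s5}, which ends with a comparison to the Yau-Zaslow formula.

\section{Quadratic base change}\label{s1}

\subsection{Notation}
Write $K$ as
$$y^2=x^3+A(u)x+B(u),\qquad\deg A=8,\quad\deg B=12,$$
with holomorphic form $\omega=du\wedge dx/y$. There are 24 nodal fibers, over $\delta_1,\ldots,\delta_{24}$, and the monodromy group is $SL_2(\Z)$. The lattice
$$T=\langle\sO,F\rangle^\perp\subset H^2(K,\Z)$$
is even unimodular of signature $(2,18)$. Since $K$ is very general, no nonzero class in $T$ is orthogonal to $\omega$.

The Kodaira-Spencer map of the pencil vanishes at the zeros of
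$$W=3A'B-2AB'\in H^0(\PP^1,\oh(18)).$$
These zeros differ from the $\delta_i$. They are simple by Bertini's theorem, applied to $B$ with $A$ fixed.

\subsection{The parameter surface}
Let $h$ range over the nonzero binary quadratic forms, and let
$$S=\{(h,s_1,\ldots,s_{24})\ |\ s_i^2=h(\delta_i)\}/\C^*\ \subset\PP^{23}.$$
The map $S\to\PP^2$ has degree $2^{23}$ and is branched along 24 lines, no three concurrent. Hence $S$ is nonsingular and $c_1(\oh_S(1))^2=2^{21}$. Let
$$Z_i=\{s_i=0\},\qquad D=\{h\text{ is a square}\},\qquad S^\circ=S\setminus D.$$
The divisor $D$ is a union of lines with normal crossings, as the coordinates of Section \ref{charts} show. Its double points, which we call {\em corners}, are the $24\cdot2^{22}$ points with $h=(u-\delta_i)^2$.

For $s\in S^\circ$, let $R_s$ be the rational curve $w^2=h(u)$, branched over $p_1$ and $p_2$. Let $Y_s$ be the minimal resolution of $K\times_{\PP^1}R_s$. It is a simply connected elliptic surface with $\chi(\oh)=4$. Away from the $Z_i$, no resolution is needed, all fibers are irreducible, and $\pi:Y_s\to K$ is a double cover with involution $\iota$. The lattice
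$$\Lambda=\langle\sO,F\rangle^\perp\subset H^2(Y_s,\Z)$$
is even unimodular of rank 44. Let $L\subset\Lambda$ be the anti-invariant part. It has signature $(4,20)$, and its $(2,0)$ part is
$$\FF^2=\{g(u)\,\omega/w\ |\ \deg g\leq1\}.$$

Along $Z_i$, the fiber product acquires a node with local equation $x_1x_2=w^2-s_i^2$. The node has a local simultaneous resolution, so $L$ extends to a variation of Hodge structure on $S^\circ$. Let $\pm\rho_i\in L$ be the vanishing class. Integration over the segment $-s_i\leq w\leq s_i$ gives
\begin{equation}\label{rho}
\rho_i\cdot(g\,\omega/w)=(\text{unit})\cdot s_i\,g(\delta_i)+O(s_i^2).
\end{equation}

\subsection{Lattices}\label{lat}
Take a path from $p_1$ to some $\delta_k$, with vanishing cycle $\alpha$. The two lifts of the thimble glue to an {\em arc cycle} in $L$. For an embedded path, the arc cycle is a sphere of square $-2$. The classes $\rho_i$ are examples. If two paths meet only at $p_1$, their arc cycles have intersection $\pm\,\alpha\cdot\alpha'$. Since the monodromy group is $SL_2(\Z)$, every primitive $\alpha$ occurs for a suitable path to $\delta_k$.

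\begin{Lemma}\label{l1}
The cosets of $L$ in $L^\vee$ are
$$L_b=\{\lambda-\tfrac12\pi^*b\ |\ \lambda\in\Lambda,\ \pi_*\lambda=b\},\qquad b\in T/2T,$$
and $v^2\equiv-b^2/2\bmod2$ for $v\in L_b$. At any point of $S^\circ$, a rational combination of the vanishing classes $\rho_i$ which lies in $L^\vee$ is an integral combination.
\end{Lemma}

\begin{proof}
A class in $T$ is represented by a cycle avoiding the fibers over a given small disk. If $p_1$ and $p_2$ lie in the disk, the cycle lifts. So $\pi_*:\Lambda\to T$ is surjective. Since $\Lambda$ is unimodular, the dual of the invariant lattice is the orthogonal projection of $\Lambda$, namely $\frac12\pi^*T$. The invariant lattice is therefore $\pi^*T\cong T(2)$, and the first statement follows.

At most two $\rho_i$ are present at a point. An arc cycle running to a third nodal fiber can be chosen to meet one of them once and to miss the other. The second statement follows.
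\end{proof}

\subsection{Hodge classes}
For $b\in T$, let $X_b\to\PP^1$ be the torsor under $K$ with Tate-Shafarevich class $b/2$. It may be realized on the fibered manifold underlying $K$, with holomorphic form $\omega+\eta$, where $\eta$ is pulled back from $\PP^1$ and has class $-\frac12(b\cdot\omega)F$, see \cite[Chapter I]{FM} and \cite{AR}.

If $b\in2T$, then $X_b\cong K$. Otherwise $\mathrm{Pic}(X_b)$ is generated by $F$ and $2\sO+b$, so $X_b$ has type (b) if $4$ divides $b^2$ and type (c) if not. All very general surfaces of the three types arise in this way from their Jacobians.

\begin{Lemma}\label{l2}
Let $s\in S^\circ$ lie on no $Z_i$. The nonzero Hodge classes $v\in L_b$ correspond bijectively to the maps $R_s\to X_b$ over $\PP^1$ which are birational onto a bisection $C$. Moreover,
$$-\frac{v^2}{2}=2+\frac{C^2}{4}.$$
\end{Lemma}

\begin{proof}
The surface $Y'=X_b\times_{\PP^1}R_s$ has the same underlying manifold as $Y_s$. Its anti-invariant holomorphic forms $g(\omega+\eta)/w$ are cohomologous to $g\omega/w$, because $g\eta/w$ has integral 0 on $R_s$. A class
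$$P=\sO+\lambda+kF,\qquad\lambda\in\Lambda,$$
is thus of type $(1,1)$ on $Y'$ exactly when $\pi_*\lambda=b$ and $v=\frac12(P-\iota P)\in L_b$ is a Hodge class. Since the fibers are irreducible, such classes modulo $F$ correspond to the sections of $Y'$. A section $P$ maps birationally to a bisection unless $P=\iota P$, which means $v=0$. Finally, $P^2=-4$ and $(P+\iota P)^2=2C^2$ give $4v^2=-16-2C^2$.
\end{proof}

For $C\in|2\sO+nF|$ on $K$, we have $-v^2/2=n=4+C\cdot\sO$. In particular,
\begin{equation}\label{low}
N_1=N_2=N_3=0.
\end{equation}

A flat section $v$ of $L\otimes\Q$ defines a holomorphic section $\phi(v)$ of $E=(\FF^2)^\vee$ by the intersection pairing. The zeros of $\phi(v)$ are the points where $v$ is a Hodge class.

\section{Theorem \ref{t1}}\label{s2}

\subsection{Result}
\begin{Proposition}\label{p1}
Let $K$ be very general, and let $v\in L\otimes\Q$ be a Hodge class at $s\in S^\circ$ which is not a combination of vanishing classes $\rho_i$ with $s\in Z_i$. Then $s$ lies on no $Z_i$, and $\phi(v)$ vanishes transversally at $s$.
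\end{Proposition}

We will represent cohomology classes by 2-forms with poles along the fibers over the zeros of $W$. Such forms are also used in \cite{SB}.

\subsection{Forms with poles}
Choose $u$ so that $\infty$ is not a zero of $h$ or $W$ and is not among the $\delta_i$. Let $h=(u-p_1)(u-p_2)$. Call a rational function $r(u)$ {\em admissible} if $r=O(u)$ at $\infty$ and its finite poles are of the following kinds:
\begin{enumerate}
\item[$\bullet$] order at most 1 at a root of $h$ among the $\delta_i$,
\item[$\bullet$] order at most 3 at a common zero of $h$ and $W$,
\item[$\bullet$] order at most 2 at any other zero of $hW$.
\end{enumerate}

\begin{Lemma}\label{l3}
If $r$ is admissible and $r\omega/w$ is exact on the complement of finitely many fibers of $Y_s$, then $r=0$.
\end{Lemma}

\begin{proof}
Let $\mathcal H$ be the canonical extension to $\PP^1$ of the first de Rham cohomology of the fibers of $K$. The connection has nilpotent residues at the $\delta_i$. The Hodge subbundle is $\oh(2)$, with quotient $\oh(-2)$. Exactness means
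$$\nabla f=\frac{r\,du}{w}\otimes\frac{dx}{y},$$
where $wf$ is a rational section of $\mathcal H$. We measure orders in a local parameter on $\PP^1$, so they are half-integers at the $p_j$. A negative order of $f$ is lowered by exactly 1 under $\nabla$. Hence $f$ is regular away from the zeros of $hW$, and has order at least $-\frac12$ at a root of $h$ among the $\delta_i$.

At any other zero of $hW$, let $(f_1,f_2)$ be the components of $f$ in a frame beginning with $dx/y$. Then
$$f_2'+(\text{regular})\cdot f_2+\kappa f_1=0,\qquad\mathrm{ord}\,\kappa=\mathrm{ord}\,W.$$
If $\mathrm{ord}\,f_2<0$, then $\mathrm{ord}\,f_2=\mathrm{ord}\,f_1+1+\mathrm{ord}\,W$, which is at least $-\frac12$ by admissibility. So the image of $wf$ in the quotient is a regular section of $\oh(-2)\otimes\oh(1)$, and must vanish. Then $\kappa f_1=0$, so $f=0$.
\end{proof}

\subsection{Differentiation}
Let $\xi$ be a tangent vector to the space of triples $(A,B,h)$. The equations
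$$\xi A+\mu A'=4\nu A,\qquad\xi B+\mu B'=6\nu B$$
determine rational functions $\mu,\nu$ with at most simple poles at the zeros of $W$. The vector field
$$\xi+\mu\,\partial_u+\nu(2x\partial_x+3y\partial_y)$$
is tangent to the Weierstrass family and regular away from $W=0$, including over $u=\infty$. By taking the Lie derivative, we find that the Gauss-Manin derivative of $r\omega/w$ is $(D_\xi r)\,\omega/w$, where
\begin{equation}\label{der}
D_\xi r=\xi r+(\mu r)'-\nu r-r\,\frac{\xi h+\mu h'}{2h}.
\end{equation}
Let $c$ be a zero of $W$ at which $r$ is regular. The coefficient of $(u-c)^{-2}$ in $D_\xi r$ is
\begin{equation}\label{pole}
-r(c)\,\mathrm{Res}_c\,\mu\qquad\text{or}\qquad-\tfrac32\,r(c)\,\mathrm{Res}_c\,\mu,
\end{equation}
according as $h(c)\neq0$ or $h(c)=0$.

If $\mu$ has no poles at the zeros of $W$, then neither does $\nu$, and the deformation of $K$ is trivial. The 18 residues $\mathrm{Res}_c\,\mu$ are therefore coordinates on the tangent space to the moduli of $K$.

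\subsection{Proof of Proposition \ref{p1}}
The triples $(K,s,v)$ which violate the conclusion form a countable union of locally analytic sets. If the Proposition fails, there is a holomorphic family of such triples, with $v$ flat, over an open set $\mathcal T$ of the moduli of $K$. After shrinking $\mathcal T$, we may assume that the coincidences among the $p_j$, the $\delta_i$, and the zeros of $W$ do not change.

Let $k\leq2$ be the number of roots of $h$ among the $\delta_i$. Let $V\subset L\otimes\C$ be the orthogonal complement of the $k$ vanishing classes, and replace $v$ by its projection to $V$, which is nonzero. Restriction to the complement of finitely many fibers is injective on $V$. The space $V^{1,1}=\FF^1V/\FF^2$ has dimension $20-k$.

Let $\mathcal T'\supset\mathcal T$ be the family of dimension $20-k$ in which the other roots of $h$ move freely. For a nonzero linear polynomial $g$, consider
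$$m_g:\mathrm{Tan}(\mathcal T')\to V^{1,1},\qquad\xi\mapsto\nabla_\xi(g\omega/w).$$
By Lemma \ref{l3}, $m_g(\xi)=0$ if and only if $D_\xi g$ has no finite poles. Since $v$ stays of type $(1,1)$, it is orthogonal to $m_g(\mathrm{Tan}(\mathcal T))$.

If $k=2$, take $g$ prime to $W$. By \eqref{pole}, $m_g$ is injective and hence bijective. Then $v=0$, a contradiction.

If $k\leq1$, we may suppose $p_2$ is not among the $\delta_i$. Let $g=u-p_2$, so $m_g(\partial_{p_2})=0$. We claim that $v$ is orthogonal to the image of $m_g$. The claim is clear for $k=1$. For $k=0$, the derivative of $\phi(v)$ is antidiagonal in the bases $\partial_{p_1},\partial_{p_2}$ and $u-p_1,u-p_2$. It is degenerate by assumption, so the claim holds after possibly exchanging $p_1$ and $p_2$.

The kernel of $m_g$ is spanned by $\partial_{p_2}$. Indeed, if $D_\xi g$ has no poles, then $\mathrm{Res}_c\,\mu=0$ for $c\neq p_2$ by \eqref{pole}. The residue of $D_\xi g$ at $p_2$ is $-\frac12\mathrm{Res}_{p_2}\mu$. So $\xi$ does not move $K$, and the residue at $p_1$ shows that $\xi$ does not move $p_1$.

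The image of $m_g$ is therefore a hyperplane. The class $m_1(\partial_{p_2})$, represented by $\omega/(2(u-p_2)w)$, is nonzero by Lemma \ref{l3}. It is orthogonal to the hyperplane, since flatness and Griffiths transversality give
$$m_1(\partial_{p_2})\cdot m_g(\xi)=m_1(\xi)\cdot m_g(\partial_{p_2})=0.$$
So $v$ is a multiple of this class modulo $\FF^2$, and
$$v=\frac{r\omega}{w},\qquad r=\frac{Q(u)}{u-p_2},\qquad\deg Q\leq2.$$
For $\xi$ tangent to $\mathcal T$, the function $D_\xi r$ is admissible and represents $\nabla_\xi v=0$. By Lemma \ref{l3}, $D_\xi r=0$. By \eqref{pole}, $Q$ has at least 17 zeros. Hence $v=0$, again a contradiction. \qed

\subsection{Proof of Theorem \ref{t1}}
The normalization of a rational bisection of $X_b$ is some $R_s$ and defines a point $P$ of $X_b$ over $\C(R_s)$. The difference $P-\iota P$ is a nonzero anti-invariant section of $Y_s$. It has infinite order, because no nonzero torsion point has a monodromy orbit of size at most 2. Its class, projected away from $\sO$ and the fiber components, satisfies the hypothesis of Proposition \ref{p1}. So $s$ lies on no $Z_i$.

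If $R_s\to X_b$ is not an immersion, the torsion of the normal sheaf gives a nontrivial first order deformation of the map. We obtain a tangent vector to $S$ along which the section $P$ extends. By Proposition \ref{p1}, the vector is 0. Then $P$ deforms in the fixed surface $X_b\times_{\PP^1}R_s$, which is impossible since $P^2=-4$. \qed

\section{Periods at the boundary}\label{s3}

\subsection{Charts}\label{charts}
Near a point of $D$, center $u$ at the double root and write
$$h=(u-m)^2-4\varepsilon.$$
Over a small disk about $u=0$, the curve $R_s$ is an annulus:
$$u-m=\zeta+\zeta',\qquad w=\zeta-\zeta',\qquad\zeta\zeta'=\varepsilon,\qquad\frac{du}{w}=\frac{d\zeta}{\zeta}.$$
At a nonsingular point of $D$, we use the coordinates $(q_1,q_2)=(m,\varepsilon)$ on $S$. At a corner, $\delta_i=0$ and we define coordinates by
$$m=-q_1-q_2,\qquad s_i=q_1-q_2,\qquad\text{so that}\quad\varepsilon=q_1q_2.$$
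The nodal fibers then lie over $\zeta=q_1$ and $\zeta=q_2$. In both cases, $D=\{\varepsilon=0\}$.

\begin{Lemma}\label{l4}
In each chart, there is a flat multivalued orthogonal decomposition
$$L\otimes\Q=\langle e_0,e_3\rangle\oplus\langle e_1,e_2\rangle\oplus T',\qquad e_j^2=0,\quad e_0\cdot e_3=e_1\cdot e_2=1,$$
where $e_0,e_1,e_2\in L$ span a primitive sublattice of $L^\vee$. There is a frame of $\FF^2$ of the form
\begin{align*}
\omega_1&=e_3+t_1e_2+t_2e_1+x_1-(t_1t_2+\tfrac12x_1^2)\,e_0,\\
\omega_2&=d_1e_2+d_2e_1+x_2-(t_1d_2+t_2d_1+x_1\cdot x_2)\,e_0,
\end{align*}
with the following properties.
\begin{enumerate}
\item[(i)] The functions $d_j$ and the vectors $x_j\in T'\otimes\C$ are holomorphic across $D$, and $d_1$ is divisible by $q_2$.
\item[(ii)] $x_2=x_*+O(\varepsilon)$, where $x_*$ is constant, $x_*^2=0$, $x_*\cdot\overline x_*>0$, and no nonzero element of $T'$ is orthogonal to $x_*$.
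\item[(iii)] At a nonsingular point, $t_1$ and $t_2-\frac1{2\pi i}\log q_2$ are holomorphic, and $\mathrm{Im}\,t_1>0$.
\item[(iv)] At a corner, both $t_j-\frac1{2\pi i}\log q_j$ are holomorphic, and $d_1/q_2$ is a unit. Exchanging $q_1$ and $q_2$ exchanges $t_1$ with $t_2$ and $d_1$ with $d_2$. Moreover, $e_1-e_2=\pm\rho_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\rho$ be the arc cycle of an embedded path with vanishing cycle $\alpha$. At a corner, take $\rho=\pm\rho_i$ and start in the region $|q_2|<|q_1|$. Complete $\alpha$ to a basis $\alpha,\beta$ of the homology of the fiber, on which $dx/y$ has periods $f(u)$ and $f(u)t(u)$ with $\mathrm{Im}\,t>0$. Here $f$ is a holomorphic unit. The function $t$ is holomorphic at a nonsingular point, and is $\frac1{2\pi i}\log u+t_0(u)$ with $t_0$ holomorphic at a corner.

The monodromy along the circle $|\zeta|=|\zeta'|$ is trivial. At a corner, triviality follows from
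\begin{equation}\label{fac}
u=-q_1(1-\zeta/q_1)(1-\zeta'/q_1).
\end{equation}
Let $e_0,e_1\in L$ be the tubes over the circle swept out by $\alpha,\beta$. They span an isotropic plane, and $e_0\cdot\rho=0$. Orient $\rho$ so that $e_1\cdot\rho=-1$, and set $e_2=e_1-\rho$. An arc cycle with vanishing cycle $\beta$ meets $e_0$ once, which proves primitivity.

Represent a basis of $T$ by cycles avoiding the fibers over the disk, and take the differences of their two lifts. The resulting classes are orthogonal to $e_0$ and $e_1$, and at a corner also to $\rho$. At a nonsingular point, add multiples of $e_1$ to make them orthogonal to $\rho$. Let $T'$ be their span. The vector $e_3$ is then determined.

To compute the periods of $g\omega/w$, expand
$$G=gf=G_0+\sum_{k\geq1}G_k(\zeta^k+\zeta'^k),$$
with $G_k$ holomorphic in $(m,\varepsilon)$. Write $[\ \ ]_0$ for the constant term of such an expansion. The period over $e_0$ is $2\pi iG_0$.

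At a nonsingular point, the period over $e_1$ is $2\pi i[Gt]_0$, and the period over $\rho$ is $-G_0\log\varepsilon$ plus a holomorphic function. At a corner, the period over $\rho$ is $\int_{q_2}^{q_1}G\,d\zeta/\zeta$. Using \eqref{fac}, we find that the periods over $e_1$ and $e_2$ are
\begin{align*}
&G_0\log(-q_1)-2\sum_{k\geq1}G_k\,q_2^k/k+2\pi i[Gt_0]_0,\\
&G_0\log(-q_2)-2\sum_{k\geq1}G_k\,q_1^k/k+2\pi i[Gt_0]_0.
\end{align*}
In both cases, the periods over $T'$ are holomorphic across $D$.

Let $\omega_1$ be the multiple of $\omega/w$ with $e_0\cdot\omega_1=1$. Let $\omega_2=(u-m')\omega/w$, with $m'=m+O(\varepsilon)$ chosen to make $G_0=0$. For $\omega_2$, the coefficient $G_1$ is a unit, and $[Gt]_0$ or $[Gt_0]_0$ is $O(\varepsilon)$. On $D$, we have $\omega_2=\pm\omega$ outside the disk, which gives (ii). The coefficients of $e_0$ come from $\omega_1^2=\omega_1\cdot\omega_2=0$. The sign used above for the period over $\rho$ is forced by
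$$0<\omega_1\cdot\overline\omega_1=4\,\mathrm{Im}\,t_1\,\mathrm{Im}\,t_2+O(1)$$
as $q_2\to0$. The remaining assertions are read off from the periods.
\end{proof}

\subsection{Estimates}
We work on sectors where the arguments of the coordinates are bounded. At a corner, we assume $|q_2|\leq|q_1|$, the other half being symmetric. Let $\ell_2=-\log|q_2|$, and let
$$(\ell_1,\eta_1)=(1,\,dq_1)\qquad\text{or}\qquad(-\log|q_1|,\,dq_1/q_1)$$
at a nonsingular point or a corner respectively. Differential forms will be measured in the metric
$$|\eta_1|^2+\ell_2^{-2}\,|dq_2/q_2|^2.$$
Let $|v|$ denote the Hodge norm, and set
$$\widehat\omega_1=\omega_1/\sqrt{\ell_1\ell_2},\qquad\gamma=e^{-\ell_1/2}\,\ell_2^{-1/2}.$$

\begin{Lemma}\label{l5}
For $\ell_2$ large, the Hodge norm is uniformly equivalent to the norm for which a fixed basis of $T'$ and the vectors
$$\widehat e_0=\sqrt{\ell_1\ell_2}\,e_0,\quad\widehat e_1=\sqrt{\ell_2/\ell_1}\,e_1,\quad\widehat e_2=\sqrt{\ell_1/\ell_2}\,e_2,\quad\widehat e_3=e_3/\sqrt{\ell_1\ell_2}$$
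are orthonormal. The Gram matrix of $\widehat\omega_1,\omega_2$ and its inverse are bounded. Moreover,
\begin{gather}
|\omega_2-x_*|=O(\ell_2^{-1/2}),\qquad|d\widehat\omega_1|=O(1),\qquad|d\omega_2|=O(\gamma),\label{est}\\
\sum_{v\in L^\vee}e^{-c|v|^2}=O\big((1+1/c)^{12}\,\ell_2\big)\qquad\text{for }c>0.\label{sum}
\end{gather}
\end{Lemma}

\begin{proof}
The rescaled basis has a constant intersection matrix. In this basis, $\omega_2=x_*+O(\ell_2^{-1/2})$ and
$$\widehat\omega_1=\widehat e_3+\frac{t_1}{\ell_1}\,\widehat e_2+\frac{t_2}{\ell_2}\,\widehat e_1-\frac{t_1t_2}{\ell_1\ell_2}\,\widehat e_0+O(\ell_2^{-1/2}).$$
The ratios $t_j/\ell_j$ stay in a compact subset of the upper half-plane. So the positive 4-planes stay in a compact set, and the first two statements follow. Only $e_0$ and $e_1$ can be short, and $|e_0||e_1|$ is comparable to $1/\ell_2$, which gives \eqref{sum}.

The bound on $d\widehat\omega_1$ follows by differentiating the formula of Lemma \ref{l4}. In $d\omega_2$, the coefficient of $dq_2/q_2$ is $O(|q_2|\ell_2^2)$. Up to an error of that size, the coefficient of $\eta_1$ lies in $\langle e_0,e_1\rangle$ and has norm $O(e^{-\ell_1}\sqrt{\ell_1/\ell_2})$. Both contributions are $O(\gamma)$.
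\end{proof}

Choose Hermitian norms on the line bundles of the components of $D$. Let $S_M\subset S^\circ$ be the compact set on which all their defining sections have norm at least $e^{-M}$. In each chart,
\begin{equation}\label{vol}
\int\gamma^2\,\ell_2\ d\mathrm{vol}<\infty,\qquad\int_{\partial S_M}\gamma\,\ell_2\ d\mathrm{vol}=O(M^{-1/2}),
\end{equation}
since the circles about $q_2=0$ have length $2\pi/\ell_2$.

\subsection{Exceptional vectors}
In a corner chart, call the vectors
$$v=\pm(je_1-ke_2)+le_0,\qquad j,k\in\Z_{>0},\quad l\in\Z,$$
{\em exceptional}. They lie in $L$ and satisfy $v^2=-2jk$.

Identify $E$ with the positive 4-plane in $L\otimes\R$, so $\phi(v)$ is the orthogonal projection of $v$. If $v^2=-2n$, then
\begin{equation}\label{norm}
|v|^2=2|\phi(v)|^2+2n.
\end{equation}

\begin{Lemma}\label{l6}
For each $n$, there is a $c>0$ such that, close to $D$, every $v\in L^\vee$ with $v^2=-2n$ either is exceptional or satisfies $|\phi(v)|\geq c|v|$.
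\end{Lemma}

\begin{proof}
By \eqref{norm}, we may assume $n>0$ and $|\phi(v)|\leq1$, so $|v|$ is bounded. By Lemma \ref{l5}, the coefficient of $e_3$ in $v$ vanishes for large $\ell_2$, and the component $x\in T'$ lies in a finite set. We have
$$v\cdot\omega_2=x\cdot x_*+O(\ell_2^{-1/2}).$$
If $x\neq0$, then $\phi(v)$ is bounded away from 0. If $x=0$, the coefficients of $e_1$ and $e_2$ are nonzero since $n>0$. Then $\ell_2/\ell_1$ is bounded, so we are in a corner chart, and $v$ is exceptional by primitivity.
\end{proof}

\section{The theta integral}\label{s4}

\subsection{The Kudla-Millson form}
Give $E$ the complex orientation and the connection induced from $L\otimes\R$, with curvature $\Omega$. Let $\mathsf U$ be the Mathai-Quillen Thom form of $E$ with Gaussian factor $e^{-2\pi|\phi|^2}$, see \cite{MQ}. For $z$ in the upper half-plane and $q=e^{2\pi iz}$, let
$$\Theta_b(z)=\sum_{v\in L_b}\big(\sqrt{\mathrm{Im}\,z}\ \phi(v)\big)^*\mathsf U\ \,q^{-v^2/2}.$$
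Up to a constant, the 4-forms $\Theta_b$ are the pull-backs to $S^\circ$ of the theta series of Kudla and Millson \cite{Br,Gar1}. By \cite{KM1,KM2}, the vector $(\Theta_b)$ transforms in $z$ with weight $\frac12\,\mathrm{rank}\,L=12$ under the Weil representation of $L^\vee/L$.

By Lemma \ref{l1}, $L$ has level 2 and discriminant $2^{20}$. Its signature $4-20$ is divisible by 8. Hence $\Theta_0$ transforms with weight 12 under $\Gamma_0(2)$, and
\begin{equation}\label{inv}
\sum_b\Theta_b(z)=2^{10}z^{-12}\,\Theta_0(-1/z).
\end{equation}

Let $N_{b,n}$ be the number of rational bisections $C\subset X_b$ with $2+C^2/4=n$. In particular, $N_{0,n}=N_n$.

\begin{Proposition}\label{p2}
The integrals $\Phi_b(z)=2^{-24}\int_{S^\circ}\Theta_b(z)$ converge and are $O((\mathrm{Im}\,z)^{-12})$ as $\mathrm{Im}\,z\to0$. For $b\neq0$, we have $\Phi_b=\sum_nN_{b,n}q^n$. For $b=0$,
$$\Phi_0=\frac18+\sum_{n\geq1}N_nq^n-18\,\theta+138\,\theta^2+12\sum_{j,k\geq1}\min(j,k)\,q^{jk}.$$
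\end{Proposition}

The proof occupies the rest of the section.

\subsection{Convergence}
Near $D$, choose a real orthonormal frame of $E$ whose last two vectors span the plane of $\mathrm{Re}\,\omega_2$ and $\mathrm{Im}\,\omega_2$. For any section $\phi$, the form $\phi^*\mathsf U$ is the Gaussian times a linear combination of products of the components $(\nabla\phi)_i$ and $\Omega_{ij}$, in which each index $1,\ldots,4$ occurs exactly once.

The curvature is quadratic in the second fundamental form of $E\subset L\otimes\R$, and $\nabla\phi(v)$ is the pairing of the second fundamental form with $v$. By \eqref{est},
\begin{equation}\label{comp}
(\nabla\phi(v))_i=O(|v|),\qquad\Omega_{ij}=O(1),
\end{equation}
{\em with an additional factor $\gamma$ for each index equal to $3$ or $4$}.

By \eqref{norm}, the term of $\Theta_b$ indexed by $v$ is thus $O(\gamma^2e^{-\mathrm{Im}\,z\,|v|^2})$. The sum and the integral converge absolutely by \eqref{sum} and \eqref{vol}, with the stated growth.

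We may therefore integrate each power of $q$ separately. Fix $z$ and absorb $\sqrt{\mathrm{Im}\,z}$ into $\mathsf U$. Consider the covering space
$$\widetilde S=\{(s,v)\ |\ s\in S^\circ,\ v\in L_b,\ v\neq0,\ v^2=-2n\}$$
with its tautological section $\phi$ of $E$. Apart from the term $v=0$, we must calculate $\int_{\widetilde S}\phi^*\mathsf U$.

\subsection{The zero vector}
The term $v=0$ is the Chern form $c_2(E)$ of the Hodge metric. At the nonsingular points of $D$, the family $K\times_{\PP^1}R_s$ is semistable. So the local monodromies are unipotent, and the canonical extension of $\FF^2$ is given there by the relative dualizing sheaf \cite{St}. It is generated by $\omega/w$ and $u\omega/w$, and hence equals $\oh_S(1)^{\oplus2}$. The Chern forms of Hodge bundles represent the Chern classes of their canonical extensions \cite[Corollary 5.23]{CKS}. The contribution to $\Phi_0$ is
\begin{equation}\label{c0}
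2^{-24}\cdot2^{21}=\frac18.
\end{equation}

\subsection{Stokes' theorem}\label{stokes}
Off the zero section, $\mathsf U=d\psi$, where $\psi$ is obtained by integrating $\mathsf U$ along rays from infinity. Let $\widetilde S_M\subset\widetilde S$ be the preimage of $S_M$. Suppose a section $\phi'$ agrees with $\phi$ outside a compact set and has no zeros on $\partial\widetilde S_M$. Then
\begin{equation}\label{st}
\int_{\widetilde S_M}\phi'^*\mathsf U=e(\phi')+\int_{\partial\widetilde S_M}\phi'^*\psi,
\end{equation}
where $e(\phi')$ is the relative Euler number.

The terms of $\phi'^*\psi$ have the shapes
$$\frac{\phi'_i\,(\nabla\phi')_j(\nabla\phi')_k(\nabla\phi')_l}{|\phi'|^4}\qquad\text{and}\qquad\frac{\phi'_i\,(\nabla\phi')_j\,\Omega_{kl}}{|\phi'|^2},$$
with $\{i,j,k,l\}=\{1,2,3,4\}$, multiplied by bounded functions with Gaussian decay in $|\phi'|$. At least one of $j,k,l$ is 3 or 4. Wherever $\phi'=\phi$ and $|\phi|\geq c|v|$, \eqref{comp} gives
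$$\phi^*\psi=O\big(\gamma\,e^{-c'|v|^2}\big).$$
By \eqref{sum} and \eqref{vol}, this part of the boundary contributes $O(M^{-1/2})$ to \eqref{st}. By Lemma \ref{l6}, only the exceptional vectors with $|v\cdot\widehat\omega_1|\leq2$ remain. We deal with them by perturbing $\phi$.

Let $\mathcal N_M$ be the set of points over $S_M\setminus S_{M-1}$ at which $v$ is exceptional and $|v\cdot\widehat\omega_1|\leq2$. Its volume, and that of its intersection with $\partial\widetilde S_M$, are bounded by a power of $M$. We have
\begin{equation}\label{exc}
v\cdot\omega_1=\pm(jt_1-kt_2)+l,\qquad v\cdot\omega_2=\pm(jd_1-kd_2).
\end{equation}
The first formula shows that $\ell_1$ and $\ell_2$ are both comparable to $M$ on $\mathcal N_M$. So $\gamma$ and $v\cdot\omega_2$ are $O(e^{-4cM})$ there, for a new constant $c>0$.

Choose a cutoff function $0\leq\chi\leq1$ supported in $\mathcal N_M$, with $d\chi=O(M)$, which equals 1 on the part of $\partial\widetilde S_M\cap\mathcal N_M$ where $|v\cdot\widehat\omega_1|\leq1$. Let $\mathbf n$ be the section of $E$ with $\mathbf n\cdot\omega_1=0$ and $\mathbf n\cdot\omega_2=1$. By Lemma \ref{l5}, $\mathbf n$ and $\nabla\mathbf n$ are bounded, and the last two components of $\nabla\mathbf n$ are $O(\gamma)$. Set
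$$\phi'=\phi+e^{-cM}\chi\,\mathbf n.$$

On the part of $\partial\widetilde S_M\cap\mathcal N_M$ where $|v\cdot\widehat\omega_1|\leq1$, the norm $|\phi'|$ is at least a constant times $e^{-cM}$. Hence
$$\phi'^*\psi=O(\gamma\,e^{3cM})=O(e^{-cM}).$$
On the other part, $|\phi'|$ is bounded below, and $\phi'^*\psi=O(Me^{-cM})$. The difference $\phi'^*\mathsf U-\phi^*\mathsf U$ is also $O(Me^{-cM})$ and is supported in $\mathcal N_M$. We conclude that
$$\int_{\widetilde S}\phi^*\mathsf U=\lim_{M\to\infty}e(\phi').$$
For $n\leq0$, there are no zeros and the integral vanishes.

\subsection{The zeros}
Let $n>0$ and let $M$ be large. By Lemmas \ref{l1} and \ref{l2} and Proposition \ref{p1}, there are four contributions to $e(\phi')$. We record each after division by $2^{24}$.

\medskip
\noindent{\em Bisections.} A rational bisection determines $h$, and so $2^{23}$ points of $S$. It has two parameterizations by each $R_s$. The resulting $2^{24}$ zeros are transverse and holomorphic. The contribution is
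\begin{equation}\label{c1}
\sum_nN_{b,n}\,q^n.
\end{equation}
These zeros do not accumulate at $D$, by Lemma \ref{l6} and the analysis of the corners below. The other three contributions occur only for $b=0$.

\medskip
\noindent{\em Pairs of nodal fibers.} At each of the $\binom{24}2\cdot2^{21}$ points of the intersections $Z_i\cap Z_{i'}$, the classes $j\rho_i+k\rho_{i'}$ with $jk\neq0$ give zeros. They are transverse by \eqref{rho}, and $n=j^2+k^2$. Counting the four choices of sign, we obtain
\begin{equation}\label{c2}
138\,\theta^2.
\end{equation}

\medskip
\noindent{\em Single nodal fibers.} For each $k\geq1$, the classes $\pm k\rho_i$ give a curve of zeros which covers $Z_i\cap S^\circ$ twice. By \eqref{rho}, the zero scheme is reduced, and the cokernel of $d\phi$ is dual to the line spanned by $(u-\delta_i)\omega/w$. The excess bundle is therefore $\oh_S(-1)$.

At the ends of the curve, the perturbation trivializes the excess bundle by $\mathbf n$. Since $\mathbf n\cdot(u-\delta_i)\omega/w=1$, the trivialization extends over the corners. The Euler number is
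$$2\deg\oh_S(-1)|_{Z_i}=-2^{22}.$$
The sum over $i$ and $k$ yields
\begin{equation}\label{c3}
-6\,\theta.
\end{equation}

\medskip
\noindent{\em Corners.} The remaining zeros of $\phi'$ lie in $\mathcal N_M$, on the curves $v\cdot\omega_1=0$. Fix $j$, $k$, and the sign in \eqref{exc}. By Lemma \ref{l4}, the functions $Q_1=e^{2\pi it_1}$ and $Q_2=e^{2\pi it_2}$ are coordinates at the corner. The union over $l$ of the curves is identified with the punctured germ
$$Q_1^j=Q_2^k.$$
By Lemma \ref{l4} (iv), there is a constant $c_0\neq0$ with
$$v\cdot\omega_2=\pm c_0\big(jQ_2(1+\ldots)-kQ_1(1+\ldots)\big),$$
where the dots vanish at the corner.

Suppose $v\cdot\omega_2$ has finite order $r$ at the corner along a branch. The function $v\cdot\omega_2+e^{-cM}\chi$ has winding number $r$ on the outer circle of the branch, where $\chi=0$. It has winding number 0 on the inner circle, where $\chi=1$. So the branch contributes $r$.

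If $j\neq k$, there are $\gcd(j,k)$ branches, each with $r=\min(j,k)/\gcd(j,k)$. If $j=k$, the branches are indexed by the $k$-th roots of unity $Q_1/Q_2$. The root 1 gives the curve $Z_i$, which has already been counted, and each other root gives $r=1$. There are two signs and $24\cdot2^{22}$ corners, so the total is
\begin{equation}\label{c4}
12\sum_{j,k\geq1}\min(j,k)\,q^{jk}-12\,\theta.
\end{equation}

The sum of \eqref{c0} and \eqref{c1}--\eqref{c4} is the formula of Proposition \ref{p2}. \qed

\section{Modular forms}\label{s5}

\subsection{Proof of Theorem \ref{t2}}
By Proposition \ref{p2}, $\Phi_0$ is holomorphic and has polynomial growth toward the real axis. Hence it is a modular form of weight 12 for $\Gamma_0(2)$. Such a form is determined by its coefficients up to $q^3$. The vanishing \eqref{low} gives
$$\Phi_0=\frac18+(12-18)\,q+(138+24)\,q^2+24\,q^3+\ldots.$$
These are the first coefficients of
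\begin{equation}\label{eis}
\Phi=\frac{E_{12}(z)+1364\,E_{12}(2z)}{10920}-\frac{4152\,\Delta(z)+8184\,\Delta(2z)}{691},
\end{equation}
where $E_{12}=1+\frac{65520}{691}\sum\sigma_{11}(n)q^n$. So $\Phi_0=\Phi$. \qed

\subsection{Proof of Theorem \ref{t3}}
The quadratic space $T/2T$ is split of dimension 20. It has $2^{19}+2^9-1=1023\cdot513$ classes of type (b) and $2^{19}-2^9=2046\cdot256$ classes of type (c). The families (b) and (c) are irreducible, and each $X_b$ is a very general member. So $N_{b,n}$ depends only on $n$ and the type of $b$. By Lemma \ref{l1}, type (b) contributes only integral $n$ and type (c) only nonintegral $n$.

By \eqref{inv} and \eqref{eis}, the coefficient of $q^n$ in $\sum_b\Phi_b$ for $n>0$ is
$$1024\big(6a(n)-6\tau(n)\big)+2046\,a(2n).$$
For $2n$ odd, we obtain $N_{b,n}=a(2n)/256$. For $n$ integral, we subtract the coefficient of $\Phi_0$ and use the Hecke relation
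$$a(2n)=2049\,a(n)+3\,\tau(n)-2048\,a(n/2).$$
The result is $1023\cdot4104\,(a(n)-a(n/2))$, so $N_{b,n}=8a(n)-8a(n/2)$. In both cases, the arithmetic genus is $2n-3$. \qed

\subsection{Comparison with the virtual count}
Write $1/\Delta=\sum Y(m)q^m$. By \cite{BL,KMPS}, the reduced genus 0 Gromov-Witten invariant of $K$ in the class $2\sO+nF$ is
$$GW_n=Y(2n-4)+\tfrac18\,Y\big(\tfrac n2-1\big).$$

\begin{Corollary}
We have
$$\sum_{n\geq0}GW_n\,q^n=\Phi\cdot\prod_{m\geq1}(1-q^m)^{-48}.$$
\end{Corollary}

\begin{proof}
The left side multiplied by $\prod(1-q^m)^{48}$ equals
$$\Delta(z)^2\left(\frac1{2\Delta(\frac z2)}+\frac1{2\Delta(\frac{z+1}2)}+\frac1{8\Delta(2z)}\right).$$
This is a holomorphic modular form of weight 12 for $\Gamma_0(2)$ with expansion $\frac18-6q+162q^2+24q^3+\ldots$, so it equals $\Phi$.
\end{proof}

Gromov-Witten theory was not used to prove Theorem \ref{t2}, so the agreement of these four coefficients is an independent check on the constants in Proposition \ref{p2}. The infinite product is the factor expected from \cite{BL} for the 48 points where a bisection meets the nodal fibers.

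\end{document}
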